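\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\tP}{\mathbb P}
\newcommand{\tE}{\mathbb E}
\newcommand{\wP}{\widehat{\mathbb P}}
\newcommand{\wE}{\widehat{\mathbb E}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\sG}{\mathsf G}
\newcommand{\sC}{\mathsf C}
\newcommand{\sW}{\mathsf W}
\newcommand{\sI}{\mathsf I}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Phase diagram for co-existence]{The phase diagram for co-existence of branching populations in random environment}
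\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the probability that $d$ branching processes which share an i.i.d.\ random environment are all alive at a large time $n$. Drifts and correlations are arbitrary, and the offspring laws are subject to moment conditions only. We prove a dichotomy. In the first phase the probability is asymptotic to $A\gamma^n n^{-\theta}$, up to lattice oscillations of $A$. The exponent $\theta$ comes from two cones, one seen from time $0$ and one from time $n$. In this phase we also prove a Yaglom theorem and a functional limit theorem. In the second phase, which requires an exact linear relation between the growth rates, the probability is $\gamma^n\exp\{-(c_*+o(1))n^{1/3}\}$, where $c_*$ solves an eigenvalue optimisation problem over polyhedra.
\end{abstract}

\maketitle

\section{Introduction, main results and discussion}
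This paper deals with $d$ branching populations which reproduce in one random environment, that is, with the purely decomposable processes of Vatutin and Liu~\cite{VL13}. The model is as follows. Let $\Q=(Q_1,\dots,Q_d)$ be a random vector of probability measures on $\N_0$, and let the environment $\Pi=\{\Q(n)\}_{n\ge1}$ consist of independent copies of $\Q$. Given $\Pi$, the processes $Z_1,\dots,Z_d$ are independent and start from $z_1,\dots,z_d\ge1$ individuals. Members of generation $n-1$ of population $i$ have independent numbers of children with law $Q_i(n)$. We write $\P_z$ for the resulting law and $\P^\Pi$ for the conditional law given $\Pi$. Put
$$
X_i=\log\sum_j jQ_i(\{j\}),\qquad \eta_i=e^{-2X_i}\sum_j j(j-1)Q_i(\{j\}).
$$
We assume throughout that these variables are finite and that $\P(X_i=0)<1$ for every $i$. Let $X(n)$ and $\eta(n)$ be the vectors corresponding to $\Q(n)$. The \emph{associated random walk} is $S(n)=X(1)+\dots+X(n)$, $S(0)=0$. We study the co-existence event
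$$
E(n)=\{Z_1(n)>0,\dots,Z_d(n)>0\}.
$$

For $d=1$ there are five classical regimes: supercritical, critical, and weakly, intermediately and strongly subcritical. The respective orders of $\P_z(E(n))$ are
$$
1,\qquad n^{-1/2},\qquad \gamma^nn^{-3/2},\qquad \gamma^nn^{-1/2},\qquad\gamma^n
$$
with $\gamma<1$; see \cite{Koz76,GK01,GL01,GKV03,AGKV05,ABKV12,ABKV14} and the book \cite{KV}.

Elizarov and Wachtel~\cite{EW} considered two critical populations with geometric offspring laws. If $X_1$ and $X_2$ have correlation $\varrho\in(-1,1)$, they proved that
\begin{equation}\label{eq:EW}
\P_z(E(n))\sim An^{-\vartheta},\qquad\vartheta=\frac{\pi}{2\arccos(-\varrho)}.
\end{equation}
Arapov~\cite{Ar26} obtained \eqref{eq:EW} for general offspring laws when $\varrho\in(0,1)$. Subcritical populations with $Q_1=\dots=Q_d$, for which the walk is one-dimensional, were studied by Bansaye~\cite{Ba09}. Our aim is the multidimensional counterpart of the whole classification, for every $d$, every drift and every covariance matrix.

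The regime which a population has on its own does not determine its role in this problem. The roles have to be assigned jointly. Let $\varphi(\lambda)=\E e^{\langle\lambda,X\rangle}$. We assume that there is $\lambda\in[0,1]^d$ with $\E(1+|X|)e^{\langle\lambda,X\rangle}<\infty$ such that $\mu=\E[Xe^{\langle\lambda,X\rangle}]/\varphi(\lambda)$ satisfies
\begin{equation}\label{eq:KKT}
\mu_i\ge0\ \text{ if }\lambda_i<1,\qquad \mu_i\le0\ \text{ if }\lambda_i>0.
\end{equation}
If $\varphi$ is finite near the cube $[0,1]^d$, then every minimiser of $\varphi$ on the cube has this property. If all $\E X_i$ are finite and non-negative, then $\lambda=0$ has it. Put $\gamma=\varphi(\lambda)$. Let $\tP$ be the law of the model in which the distribution of $\Q$ is multiplied by the density $e^{\langle\lambda,X\rangle}/\gamma$. Thus $\tE X=\mu$.

By Jensen's inequality and \eqref{eq:KKT}, every $\lambda'$ in the cube satisfies
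$$
\varphi(\lambda')\ge\gamma e^{\langle\lambda'-\lambda,\mu\rangle}\ge\gamma,
$$
and $\varphi(\lambda')=\gamma$ exactly when $\langle\lambda'-\lambda,X\rangle=0$ a.s. So $\gamma=\min_{[0,1]^d}\varphi$. The minimisers form a polytope; they all give the same $\tP$ and all satisfy \eqref{eq:KKT}. If there is more than one, \emph{we take $\lambda$ in the relative interior of this polytope}. The populations now fall into five classes:
$$
\begin{array}{lll}
\sG=\{i:\lambda_i=0,\ \mu_i>0\}&&\text{(growing)},\\
\sC=\{i:\lambda_i=0,\ \mu_i=0\}&&\text{(critical)},\\
\sW=\{i:0<\lambda_i<1\}&&\text{(weak)},\\
\sI=\{i:\lambda_i=1,\ \mu_i=0\}&&\text{(intermediate)},\\
\sD=\{i:\lambda_i=1,\ \mu_i<0\}&&\text{(declining)}.
\end{array}
$$
The coordinates without drift under $\tP$ are those in $\sJ=\sC\cup\sW\cup\sI$.

We write $y_\sL=(y_i)_{i\in\sL}$. Let $H\subseteq\R^\sJ$ and $H_\sW\subseteq\R^\sW$ be the linear spans of the supports of $X_\sJ$ and $X_\sW$, and let $w=\dim H_\sW$. We give $H$ the Euclidean structure in which $X_\sJ$ has unit covariance under $\tP$. For $\sL\subseteq\sJ$ set
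$$
K(\sL)=\{y\in H:\ y_i>0\text{ for all }i\in\sL\}.
$$
If this cone is not empty, let $p(\sL)$ be the degree of the positive homogeneous harmonic function in $K(\sL)$ which vanishes on the boundary. We put $p(\emptyset)=0$. The two cones that matter are
$$
K=K(\sC\cup\sW),\qquad K^*=K(\sW\cup\sI),
$$
and we denote their exponents by $p$ and $p^*$. By Lemma~\ref{lem:direction} below, both are non-empty whenever $K(\sW)$ is.

Periodicity of $X_\sW$ affects the prefactor. Let $G$ be the smallest closed subgroup of $H_\sW$ such that $X_\sW$ is concentrated on one coset $\alpha$ of $G$. Since $\tE X_\sW=0$, the group $G$ spans $H_\sW$, so $H_\sW/G$ is compact. Let $\mathbb T$ be the closure of $\{n\alpha:n\ge1\}$ in $H_\sW/G$. It is a single point if $\sW=\emptyset$, or if $X_\sW$ is non-lattice ($G=H_\sW$), or if $\P(X_\sW=0)>0$. Finally, put
$$
\zeta=1+\sum_{i=1}^d\log^+\eta_i+\sum_{i\notin\sJ}|X_i|.
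$$

\begin{theorem}\label{thm:main}
Assume that $K(\sW)\ne\emptyset$ and that
\begin{equation}\label{eq:moment}
\tE\big[(1+|X_\sJ|)^r\zeta^3\big]<\infty\quad\text{for some $r>2$ with }r\ge\max\{p,p^*\}.
\end{equation}
Then for every $z$ there is a continuous function $A_z:\mathbb T\to(0,\infty)$ such that
$$
\P_z(E(n))\sim A_z(n\alpha)\,\gamma^n\,n^{-\theta},\qquad\theta=\frac{p+p^*+w}{2}.
$$
In particular, the prefactor is a positive constant when $\mathbb T$ is a single point.
\end{theorem}

If the random variables $X_1,\dots,X_d$ are linearly independent, then $\lambda$ is unique, $K(\sW)\neq\emptyset$ and $w=|\sW|$. For two such populations the values of $\theta$ are listed below. Here $\vartheta$ is as in \eqref{eq:EW}, with the correlation computed under $\tP$.
$$
\begin{array}{c|cccc}
&\sG\text{ or }\sD&\sC&\sW&\sI\\\hline
\sG\text{ or }\sD&0&1/2&3/2&1/2\\
\sC&1/2&\vartheta&\vartheta+1&1\\
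\sW&3/2&\vartheta+1&2\vartheta+1&\vartheta+1\\
\sI&1/2&1&\vartheta+1&\vartheta
\end{array}
$$
The entry $(\sC,\sC)$ is \eqref{eq:EW}. In the setting of \cite{EW}, condition \eqref{eq:moment} coincides with the moment assumption made there if $\varrho<0$. If $\varrho\ge0$, it asks for $2+\eps$ moments instead of $\E|X|^2\log(1+|X|)<\infty$.

All $5^d$ assignments of classes occur. To see this, take Poisson offspring laws and a Gaussian $X$ with a non-singular covariance matrix $\Gamma$ and mean $\mu-\Gamma\lambda$. For example, let $d=2$, let the variances be $1$, and let $\varrho=-1/2$ and $\E X=(-5/8,1/8)$. Then $\lambda=(3/4,1/4)$ and
$$
\P_z(E(n))\sim A_ze^{-7n/32}n^{-4}.
$$
The second population is supercritical on its own, yet it belongs to $\sW$. By Theorem~\ref{thm:limit} below, $Z_2(n)$ conditioned on $E(n)$ remains bounded in probability.

We turn to the case $K(\sW)=\emptyset$. By Gordan's theorem it occurs exactly when a non-trivial combination of the $X_i$, $i\in\sW$, with non-negative coefficients vanishes a.s. For an open set $O\subseteq H$ let $\Lambda(O)$ be the bottom of the spectrum of one half of the negative Dirichlet Laplacian in $O$. For $a\in(0,\infty)^\sW$ put $\cP(a)=\{y\in H: y_i>-a_i\text{ for all }i\in\sW\}$.

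\begin{theorem}\label{thm:confined}
Assume that $K(\sW)=\emptyset$ and $\tE[|X|^2+\zeta^2]<\infty$. Then, for every $z$,
$$
\P_z(E(n))=\gamma^n\exp\{-(c_*+o(1))n^{1/3}\},
$$
where
$$
c_*=\inf\Big\{\Lambda(\cP(a))+\sum_{i\in\sW}(a_i+\lambda_iy_i):\ a\in(0,\infty)^\sW,\ y\in\cP(a)\Big\}\in(0,\infty).
$$
\end{theorem}

If $d=2$, $X_2=-X_1$ and $\sW=\{1,2\}$, then $\cP(a)$ is an interval and
$$
c_*=\tfrac32\big(\pi\sigma(1-|\lambda_1-\lambda_2|)\big)^{2/3},\qquad\sigma^2=\tE X_1^2.
$$
For two critical populations the order $n^{1/3}$ was stated in \cite{EW}, without proof or constant. For three critical populations with unit variances and $X_1+X_2+X_3=0$, the set $\cP(a)$ is an equilateral triangle and $c_*=\frac32(2\pi)^{2/3}$. Theorem~\ref{thm:confined} is a logarithmic statement: we do not determine the prefactor in this phase.

Let us explain the exponent $\theta$. Put
$$
a_i(n)=-\min_{0\le k\le n}S_i(k),\qquad b_i(n)=S_i(n)+a_i(n).
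$$
Given $\Pi$, population $i$ survives with probability roughly $e^{-a_i(n)}$. After the change of measure it contributes the weight $\exp\{-(1-\lambda_i)a_i(n)-\lambda_ib_i(n)\}$. So the walk $S_\sJ$ has to stay near $K$ when seen from its starting point, and near $K^*$ when seen backwards from its end point. These requirements cost $n^{-p/2}$ and $n^{-p^*/2}$. Together they force $S_\sW(n)$ to be bounded, which costs $n^{-w/2}$.

The proof uses Doob transforms as in \cite{AGKV05,EW}, and it separates the two ends of the time interval as \cite{ABKV12} does for $d=1$. Minimisers of Laplace transforms play a similar role for exit times from cones, see \cite{Du14,GR16}. Three further steps are needed. Proposition~\ref{prop:twoends} joins two different cones. Proposition~\ref{prop:repulsion} replaces the planar repulsion estimate of \cite{EW} by one valid in every dimension. Lemma~\ref{lem:growth} shows that the conditioning at the far end does not kill populations which are already established.

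Our last result describes the populations given co-existence. Sequences are extended to real times by linear interpolation.

\begin{theorem}\label{thm:limit}
Under the conditions of Theorem~\ref{thm:main}, the following statements hold conditionally on $E(n)$.
\begin{itemize}
\item[(a)] Along every sequence for which $n\alpha$ converges, $Z_{\sW\cup\sI\cup\sD}(n)$ converges in law to a vector with finite positive coordinates.
\item[(b)] For $i\in\sG$ we have $n^{-1}\log Z_i(n)\to\mu_i$ in probability.
\item[(c)] The process $\big(n^{-1/2}(\log Z_i)(nt)\big)_{i\in\sJ}$, $t\in[0,1]$, converges in law, in the uniform metric, to $\big(\Xi_i(t)-\min_{s\le t}\Xi_i(s)\big)_{i\in\sJ}$.
\end{itemize}
\end{theorem}

The process $\Xi$ is constructed in Subsection~\ref{sec:twoends}. Informally, it is Brownian motion in $H$ conditioned on $\Xi(t)\in K$ and $\Xi(t)-\Xi(1)\in K^*$ for all $t\in(0,1)$.

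\section{Associated random walk in a cone}
We begin with the geometric consequence of our choice of $\lambda$.

\begin{lemma}\label{lem:direction}
There is $v\in H$ with $v_i>0$ for $i\in\sC$, $v_i=0$ for $i\in\sW$ and $v_i<0$ for $i\in\sI$. If $K(\sW)\neq\emptyset$, then $K$ and $K^*$ are non-empty.
\end{lemma}
\begin{proof}
Suppose there is no such $v$. Gordan's theorem, applied in $\{y\in H:y_\sW=0\}$, gives $c\in\R^\sJ$ with $\sum c_iy_i=0$ on $H$, $c_\sC\ge0$, $c_\sI\le0$ and $c_{\sC\cup\sI}\ne0$. Extend $c$ by zeros. For small $\eps>0$ the point $\lambda+\eps c$ is a minimiser of $\varphi$ on the cube, whereas $\lambda-\eps c$ lies outside the cube for every $\eps>0$. This is impossible for a point of the relative interior. Finally, if $y\in K(\sW)$, then $y+tv\in K$ and $y-tv\in K^*$ for large $t$.
\end{proof}

In the rest of this section the conditions of Theorem~\ref{thm:main} hold. We denote by $C$ and $c$ positive constants which may change from line to line, and by $B$ a standard Brownian motion in $H$. Set $s_n(t)=n^{-1/2}S_\sJ(nt)$, $t\in[0,1]$, and
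$$
\tau_x=\inf\{n\ge1:x+S_\sJ(n)\notin K\},\qquad x\in K.
$$
We use the following results of \cite{DW15,DuW20}. In \cite[Theorem 1, Corollary 2 and Section 3]{DW19} they are established for every convex cone and every centred walk with unit covariance and a finite moment of order $r>2$, $r\ge p$.
\begin{itemize}
\item[(K1)] There is a function $V\ge0$ on $K$ with $V(x)=\tE[V(x+S_\sJ(1));\tau_x>1]$ and $V(x)\le C(1+|x|)^p$. As $t\to\infty$, $t^{-p}V(tx)$ converges to a positive continuous function, uniformly on compact subsets of $K$.
\item[(K2)] With a suitable normalisation of $V$, if $V(x)>0$, then $\tP(\tau_x>n)\sim V(x)n^{-p/2}$, and $s_n$ conditioned on $\tau_x>n$ converges in law to the Brownian meander $M$ in $K$. One has $M(t)\in K$ for $t\in(0,1]$, and $M(1)$ has a positive density on $K$.
\end{itemize}
If $\sC\cup\sW=\emptyset$, these statements hold with $\tau_x=\infty$, $V=1$ and $M=B$. Otherwise $p\ge1$.

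Let $\cF_n$ be generated by the environment and the populations up to time $n$. For $V(x)>0$ define the Doob transform by
$$
\wP_x(\cE)=V(x)^{-1}\tE[V(x+S_\sJ(n));\cE,\tau_x>n],\qquad\cE\in\cF_n.
$$
It leaves $\P^\Pi$ unchanged.

\begin{proposition}\label{prop:repulsion}
Let $V(x)>0$. Each of the following holds $\wP_x$-a.s.
\begin{itemize}
\item[(a)] $\zeta(k)\le k^{2/5}$ for all large $k$.
\item[(b)] If $|\psi(\Q)|\le\zeta$, then $k^{-1}\sum_{j\le k}\psi(\Q(j))\to\tE\psi(\Q)$.
\item[(c)] If $i\in\sG\cup\sC\cup\sW$, then $\sum_{k\ge1}(1+\eta_i(k))\big(e^{-S_i(k-1)}+e^{-S_i(k)}\big)<\infty$.
\end{itemize}
\end{proposition}

\subsection{Auxiliary estimates}
\begin{lemma}\label{lem:bounds}
For $y\in K$, $n\ge1$ and $i\in\sC\cup\sW$,
\begin{gather}
\tP(\tau_y>n)\le C(1+|y|)^pn^{-p/2},\label{eq:tau}\\
V(y)\le C(1+y_i)(1+|y|)^{p-1}.\label{eq:V}
\end{gather}
If $V(x)>0$, then
\begin{equation}\label{eq:log}
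\tE[(1+|S_\sJ(n)|)^p;\tau_x>n]\le C(x)\log(2+n),
\end{equation}
and $\max_{k<\tau_x}|S_\sJ(k)|$ has finite moments of all orders in $(0,p)$.
\end{lemma}
\begin{proof}
Fix $x$ with $V(x)>0$. By (K2) there is $l_0$ such that
$$
\tP(x+S_\sJ(l)\in y+K,\ \tau_x>l)\ge cl^{-p/2}\qquad\text{for }l\ge l_0+|y|^2.
$$
Since $K+K\subseteq K$, the Markov property gives $\tP(\tau_x>l+n)\ge cl^{-p/2}\tP(\tau_y>n)$. This proves \eqref{eq:tau}.

For every stopping time $\sigma$ one has $\tE|S_\sJ(n\wedge\sigma)|^r\le C\tE(n\wedge\sigma)^{r/2}$, see \cite[Section 1.5]{Gut}. As $r\ge p$, it follows that
\begin{equation}\label{eq:stopped}
\tE[(\sqrt n+|S_\sJ(n)|)^p;\sigma>n]\le Cn^{(p-r)/2}\,\tE(n\wedge\sigma)^{r/2}.
\end{equation}
Let $\sigma\ge\tau_y$ be the exit time of $y_i+S_i$ from $(0,\infty)$. The one-dimensional case of \eqref{eq:tau} gives $\tE(n\wedge\sigma)^{r/2}\le C(1+y_i)n^{(r-1)/2}$. For $n=\lceil1+|y|^2\rceil$, (K1) bounds $V(y)$ by a constant times the left side of \eqref{eq:stopped}. This yields \eqref{eq:V}.

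Next, $\tE(n\wedge\tau_x)^{r/2}\le Cn^{(r-p)/2}\log(2+n)$, so \eqref{eq:stopped} gives \eqref{eq:log}. By Doob's inequality,
\begin{align*}
\tP\Big(\max_{k<\tau_x}|S_\sJ(k)|>\sqrt n\Big)&\le\tP(\tau_x>n)+n^{-r/2}\tE|S_\sJ(n\wedge\tau_x)|^r\\
&\le Cn^{-p/2}\log(2+n),
\end{align*}
which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $V(x)>0$.
\begin{itemize}
\item[(a)] For fixed $k$, the measures $\tP(\,\cdot\mid\tau_x>m)$ converge to $\wP_x$ in total variation on $\cF_k$ as $m\to\infty$.
\item[(b)] For every $\eps>0$ there is $C_\eps$ such that, for all large $m$ and all $\cE\in\cF_m$,
$$
\tP(\cE\mid\tau_x>m)\le\eps+C_\eps\wP_x(\cE).
$$
\end{itemize}
\end{lemma}
\begin{proof}
By the Markov property and (K2), the densities with respect to $\tP$ on $\cF_k$ converge to the density of $\wP_x$ wherever the latter is positive. All of them integrate to one, so Scheff\'e's argument gives (a).

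For (b), choose a compact set $K_0\subset K$ which contains $(x+S_\sJ(m))/\sqrt m$ with conditional probability at least $1-\eps$ for large $m$. On this event, (K1) and (K2) give $V(x+S_\sJ(m))\ge c/\tP(\tau_x>m)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:repulsion}}
By (K1), \eqref{eq:log} and \eqref{eq:moment},
$$
\wP_x(\zeta(k)>k^{2/5})\le C\log(2+k)\,\tE[(1+|X_\sJ|)^p;\zeta>k^{2/5}]\le Ck^{-6/5}\log(2+k).
$$
The Borel--Cantelli lemma gives (a).

For (b), put $\psi_j=\psi(\Q(j))\mathbf 1\{\zeta(j)\le j^{2/5}\}$ and $\cE_k=\{|\sum_{j\le k}(\psi_j-\tE\psi_j)|>\eps k\}$. Hoeffding's inequality gives $\tP(\cE_k\mid\Q(j))\le Ce^{-ck^{1/5}}$ for every $j\le k$. Hence
$$
\wP_x(\cE_k)\le Ck^p\sum_{j\le k}\tE[(1+|X_\sJ(j)|)^p;\cE_k]\le Ck^{p+1}e^{-ck^{1/5}}.
$$
This is summable. Together with (a) and $\tE\psi_j\to\tE\psi(\Q)$, it proves (b).

For $i\in\sG$, claim (c) follows from (a) and (b). Let $i\in\sC\cup\sW$. Put $Y(k)=x_i+S_i(k)$, let $\sigma$ be the exit time of $Y$ from $(0,\infty)$, and set
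$$
T(k)=1\wedge\exp\big\{\zeta(k)-\min(Y(k-1),Y(k))\big\}.
$$
Since $1+\eta_i\le e^\zeta$, it suffices to show that $\wE_x\sum_kT(k)<\infty$. We apply \eqref{eq:V} at time $k$ and condition on $\cF_{k-1}$. This gives
\begin{equation}\label{eq:holder}
\wE_x\sum_{k\ge1}T(k)\le C\,\tE\Big[\Big(1+\max_{k<\tau_x}|S_\sJ(k)|\Big)^{p-1}\Theta\Big],\qquad\Theta=\sum_{0\le k<\sigma}g(Y(k)),
\end{equation}
where
$$
g(s)=\tE\Big[(1+|X_\sJ|)^{p-1}(1+s+X_i)\big(1\wedge e^{\zeta-\min(s,s+X_i)}\big);\ s+X_i>0\Big].
$$

The Green measure of the killed walk $Y$ started at $s$ is $\int_{[0,s)}\mathcal U^-(dy)\,\mathcal U^+(\cdot-s+y)$, where $\mathcal U^\pm$ are the renewal measures of the ladder heights. Renewal measures give bounded mass to unit intervals. So the expected number of visits to $[b,b+1]$, $b\ge0$, is at most $C(1+b)$, uniformly in the starting point.

We integrate $g$ against the Green measure. For a fixed value of $\Q$ inside $g$, we split the range of $s$ according to the integer part of $t=\min(s,s+X_i)$. Since $(1+s)(1+s+X_i)=(1+t)(1+t+|X_i|)$, we obtain
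\begin{align*}
\tE\Theta&\le C\,\tE\Big[(1+|X_\sJ|)^{p-1}\sum_{j\ge0}(1+j)(1+j+|X_i|)(1\wedge e^{\zeta-j})\Big]\\
&\le C\,\tE[(1+|X_\sJ|)^p\zeta^3]=:C_0
\end{align*}
for every starting point of $Y$. Expanding $\Theta^q$, ordering the times and using the Markov property, we get $\tE\Theta^q\le q!\,C_0^q$ for all $q\in\N$. By H\"older's inequality and the last claim of Lemma~\ref{lem:bounds}, the right side of \eqref{eq:holder} is finite.\qed

\subsection{The walk conditioned at both ends}\label{sec:twoends}
Given $n$, put
$$
\Q^*(k)=\Q(n+1-k),\qquad S^*(k)=S(n-k)-S(n).
$$
The increments of $S^*$ are distributed as $-X$. Everything proved so far applies to $S^*$ and $K^*$, with $\sD$ and $\sI$ in place of $\sG$ and $\sC$. We mark the corresponding objects by a star.

Let $\phi$ be the density of $B_\sW(1)$ on $H_\sW$. Stone's local limit theorem~\cite{St67} states that, for continuous $g$ with compact support,
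\begin{equation}\label{eq:stone}
\sup_{y\in H_\sW}\Big|l^{w/2}\tE g(S_\sW(l)-y)-\phi(y/\sqrt l)\int_{l\alpha-y}g\Big|\to0\qquad\text{as }l\to\infty.
\end{equation}
Integrals over cosets refer to translates of a suitably normalised Haar measure on $G$. If $w=0$, then $\phi=1$ and the integral is $g(0)$. For $R\ge1$ put $g_R(y)=1\wedge(R+1-\max_{i\in\sW}|y_i|)^+$, where an empty maximum is $0$. Covering the support of $g_R$ by unit balls, we get
\begin{equation}\label{eq:conc}
\sup_y\tE g_R(S_\sW(l)-y)\le CR^wl^{-w/2}.
\end{equation}

Let $m=\lfloor n/3\rfloor$. We divide the environment into its first $m$ terms, its last $m$ terms and the middle $n'=n-2m$ terms. Choose $x\in K$ with $x_i\ge1$ for $i\in\sC\cup\sW$, and $x^*\in K^*$ with $x_i^*\ge1$ for $i\in\sW\cup\sI$. Define
$$
\chi_{n,R}=g_R(S_\sW(n))\,\mathbf 1\{\tau_{Rx}>m,\ \tau^*_{Rx^*}>m\}.
$$
The three parts are independent, so \eqref{eq:tau} and \eqref{eq:conc} give
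\begin{equation}\label{eq:mass}
\tE\chi_{n,R}\le CR^{2\theta}n^{-\theta},\qquad R\ge1,\ n\ge3.
\end{equation}

Now fix $R$ so large that $c_R=3^\theta V(Rx)V^*(Rx^*)$ is positive and $g_R$ has a positive integral over every coset. We work with the measures
$$
d\nu_n=n^\theta\chi_{n,R}\,d\tP,
$$
whose masses are bounded. Integrals are written as $\nu_n[\,\cdot\,]$, and constants in estimates for $\nu_n$ may depend on $R$. The density of $\nu_n$ depends only on $\Pi$, so $\P^\Pi$ is again unchanged. Applying \eqref{eq:conc} to the middle part, we get
\begin{equation}\label{eq:dom}
\nu_n(\cE)\le C\,\tP(\cE\mid\tau_{Rx}>m),\qquad\cE\in\cF_m.
\end{equation}
The starred version holds for events determined by $\Q^*(1),\dots,\Q^*(m)$. If $\cE$ is determined by one half of the middle part, then \eqref{eq:conc} for the other half gives $\nu_n(\cE)\le C\tP(\cE)$.

We apply Proposition~\ref{prop:repulsion} and Lemma~\ref{lem:compare}(b) to the outer parts. To the halves of the middle part we apply $\tE\zeta^3<\infty$ and the law of large numbers. This shows that, for $\eps>0$ and $i\notin\sJ$,
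\begin{equation}\label{eq:regular}
\nu_n\Big(\max_{k\le n}\zeta(k)>n^{2/5}\Big)\to0,\qquad\nu_n\Big(\max_{k\le n}|S_i(k)-\mu_ik|>\eps n\Big)\to0.
\end{equation}

To describe the limit of $\nu_n$, take $M$, $B$ and $M^*$ independent and join them into one path:
$$
\sqrt3\,\omega(t)=\begin{cases}M(3t),&0\le t\le1/3,\\ M(1)+B(3t-1),&1/3\le t\le2/3,\\ M(1)+B(1)-M^*(1)+M^*(3-3t),&2/3\le t\le1.\end{cases}
$$
With $\xi=M^*_\sW(1)-M_\sW(1)$, define a finite measure $\cW$ on $C([0,1],H)$ by
$$
\cW[f]=\E\Big[\phi(\xi)\,\E\big[f(\omega)\mid M,M^*,B_\sW(1)=\xi\big]\Big].
$$
It is carried by paths with $\omega_\sW(1)=0$. Let $\wP=\wP_{Rx}\otimes\wP^*_{Rx^*}$. Under $\wP$, the sequences $\{\Q(k)\}$ and $\{\Q^*(k)\}$ are infinite and independent.

\begin{proposition}\label{prop:twoends}
Fix $k$. Let $\Psi(y)$ be a bounded measurable function of $(\Q(j),\Q^*(j))_{j\le k}$ and of $y\in\operatorname{supp}g_R$, continuous in $y$. Let $f$ be bounded, measurable and $\cW$-a.e.\ continuous. If $n\to\infty$ and $n\alpha\to\beta$, then
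$$
\nu_n\big[\Psi(S_\sW(n))f(s_n)\big]\to c_R\,\cW[f]\int_\beta g_R(y)\,\wE\Psi(y)\,dy.
$$
\end{proposition}
\begin{proof}
We may assume that $\Psi\ge0$ and, by the portmanteau theorem, that $f$ is uniformly continuous.

We first treat the middle part. Let $y_n\in-2m\alpha$ satisfy $y_n/\sqrt{n'}\to y$, and let $g$ be continuous with compact support. We claim that, for bounded uniformly continuous $f_0$,
\begin{equation}\label{eq:bridge}
(n')^{w/2}\,\tE\big[g(S_\sW(n')-y_n)f_0(s_{n'})\big]\to\phi(y)\,\E[f_0(B)\mid B_\sW(1)=y]\int_\beta g.
\end{equation}
Suppose that $f_0$ depends only on the path on $[0,1-\eps]$. We use \eqref{eq:stone} for the last $\eps n'$ steps and Donsker's theorem for the others. The limit is
$$
\E\big[f_0(B)\,\eps^{-w/2}\phi\big((y-B_\sW(1-\eps))/\sqrt\eps\big)\big]\int_\beta g,
$$
which equals the right side of \eqref{eq:bridge}. For general $f_0$, consider the event that $s_{n'}$ oscillates by more than $\delta$ on $[1-\eps,1]$. By \eqref{eq:conc} for the first half of the steps and Kolmogorov's inequality, it contributes at most $C\eps/\delta^2$ to the left side for large $n$. So we may stop the path at time $1-\eps$ and let first $\eps\to0$ and then $\delta\to0$. This proves \eqref{eq:bridge}.

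Now condition on $\{\tau_{Rx}>m,\tau^*_{Rx^*}>m\}$. By (K2), the probability of this event is asymptotic to $c_Rn^{-\theta}(n')^{w/2}$. By Lemma~\ref{lem:compare}(a), the conditional law of $(\Q(j),\Q^*(j))_{j\le k}$ converges in total variation to its law under $\wP$. For $\wP$-a.e.\ value of these variables, the Markov property and (K2) show that the rescaled outer parts converge to the independent meanders $M$ and $M^*$.

We realise this convergence almost surely and apply \eqref{eq:bridge} with $g=g_R\Psi$ and $y_n=S^*_\sW(m)-S_\sW(m)$. By \eqref{eq:conc}, the left side of \eqref{eq:bridge} is uniformly bounded. Dominated convergence completes the proof.
\end{proof}

The constraints which $\nu_n$ does not yet impose are measured by the continuous functional
$$
\Delta(\omega)=\min\Big\{\min_{i\in\sC}\min_{[1/4,1]}\omega_i,\ \ \min_{i\in\sW}\min_{[1/4,3/4]}\omega_i,\ \ \min_{i\in\sI}\min_{[0,3/4]}(\omega_i-\omega_i(1)),\ \ 1\Big\}.
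$$

\begin{lemma}\label{lem:Delta}
We have $\cW(\Delta=0)=0$ and $\cW(\Delta>0)>0$.
\end{lemma}
\begin{proof}
Fix $M$ and $M^*$. Given $B_\sW(1)=\xi$, the vector $B(1)$ is a non-degenerate Gaussian on the affine space $\{y\in H:y_\sW=\xi\}$, and $B(t)-tB(1)$ is an independent Brownian bridge. This affine space is parallel to the vector $v$ of Lemma~\ref{lem:direction}.

Split each minimum in $\Delta$ at the times $1/3$ and $2/3$. The minima over the middle third have no atoms given $B(1)$. The minimum over the last third for $i\in\sC$, and over the first third for $i\in\sI$, equals a constant plus $\pm B_i(1)/\sqrt3$. It has no atoms because $v_i\ne0$. The other minima are positive, since the meanders stay in their cones. This proves the first claim.

For the second, take $y\in H$ with $y_\sW=\xi$ and the linear path $B(t)=t(y+Tv)$. For large $T$, all minima over the outer thirds are positive. On the middle third the functions in question are linear with positive end values. So $\Delta>0$ at this path, which belongs to the support of the conditional law of $B$.
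\end{proof}

We define $\Xi$ as the process with law $\cW(\,\cdot\mid\Delta>0)$. Write $\Delta_n=\Delta(s_n)$. Every sequence has a subsequence along which $n\alpha$ converges, so the last two statements imply
\begin{equation}\label{eq:gap}
\lim_{\delta\to0}\limsup_{n\to\infty}\nu_n(|\Delta_n|\le\delta)=0.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{Estimates in a fixed environment}
When only one population is involved, we often omit its index. For $k\le l$ and $u\in(0,1]$ put
$$
h_{k,l}(u)=1-\E^\Pi\big[(1-u)^{Z(l)}\mid Z(k)=1\big],\qquad\Sigma(k,l)=\sum_{j=k+1}^l\eta(j)e^{-S(j-1)},
$$
with $0^0=1$. Let $q(k)=\P^\Pi(Z(k)>0)$. By \cite[Lemma 2.1]{GK01},
$$
0\le\frac1{h_{j-1,j}(u)}-\frac{e^{-X(j)}}u\le\eta(j).
$$
Since $h_{j,l}=h_{j,k}\circ h_{k,l}$, iteration gives
\begin{equation}\label{eq:shape}
0\le\frac{e^{-S(k)}}{h_{k,l}(u)}-\frac{e^{-S(l)}}{u}\le\Sigma(k,l).
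\end{equation}
The sequence $N(k)=Z(k)e^{-S(k)}$ is a $\P^\Pi$-martingale. Summing the variances of its increments, we get
\begin{equation}\label{eq:var}
\operatorname{Var}^\Pi\big(N(l)\mid Z(k)\big)=N(k)\big(\Sigma(k,l)+e^{-S(l)}-e^{-S(k)}\big).
\end{equation}

For $u\in(0,1]^d$ define
$$
\Phi_{n,i}=e^{-\lambda_iS_i(n)}\,\E^\Pi\big[1-(1-u_i)^{Z_i(n)}\big],\qquad\Phi_n(u)=\prod_{i=1}^d\Phi_{n,i}.
$$
Conditional independence and the change of measure give
\begin{equation}\label{eq:tilt}
\E_z\Big[f(s_n)\prod_i\big(1-(1-u_i)^{Z_i(n)}\big)\Big]=\gamma^n\,\tE[f(s_n)\Phi_n(u)].
\end{equation}
In particular, $\P_z(E(n))=\gamma^n\tE\Phi_n(\mathbf 1)$. Since $q_i(n)\le z_ie^{S_i(k)}$ for all $k\le n$,
\begin{equation}\label{eq:upper}
\Phi_{n,i}\le z_i\exp\{-(1-\lambda_i)a_i(n)-\lambda_ib_i(n)\}\le z_i.
\end{equation}
If $u_i=1$, then \eqref{eq:shape} also gives
\begin{equation}\label{eq:lower}
\Phi_{n,i}\ge\Big(1+\sum_{j\le n}\eta_i(j)\Big)^{-1}\exp\{-(1-\lambda_i)a_i(n)-\lambda_ib_i(n)\}.
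\end{equation}

\subsection{Reduction to the two ends}
Let $R_n$ be the largest of the numbers $a_i(n)$, $i\in\sC\cup\sW$, and $b_i(n)$, $i\in\sW\cup\sI$. If $R_n<R$, then $\chi_{n,R}=1$. Moreover, $\Phi_n(u)\le Ce^{-cR_n}$ by \eqref{eq:upper}. So, for integer $R$, \eqref{eq:mass} yields
\begin{equation}\label{eq:trunc}
n^\theta\,\tE[\Phi_n(u)(1-\chi_{n,R})]\le C\sum_{j\ge R}(j+1)^{2\theta}e^{-cj}=:\eps_R,
\end{equation}
and $\eps_R\to0$ as $R\to\infty$. It remains to study $\Phi_n(u)$ under $\nu_n$ for fixed $R$. If $\Delta_n<-\delta$, then $R_n>\delta\sqrt n$. Together with \eqref{eq:gap} this shows that
\begin{equation}\label{eq:negative}
\nu_n[\Phi_n(u);\Delta_n\le0]\to0.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $\lambda_i<1$, $t\in(0,1/4)$ and $l=\lfloor tn\rfloor$. Put $l'=n$ if $\lambda_i=0$, and $l'=n-l$ if $i\in\sW$.
\begin{itemize}
\item[(a)] If $i\in\sC\cup\sW$, then $\nu_n\big(0<N_i(l)\le e^{-\delta\sqrt n}\big)\to0$ for every $\delta>0$.
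\item[(b)] $\nu_n\big(\Delta_n>0,\ \min_{l\le k\le l'}N_i(k)<N_i(l)/2\big)\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\tau=\tau_{Rx}$. For (a) we show that a population which is too small at time $l$ has a fair chance of dying out by time $m$, although such a late extinction is unlikely. Let $K_0\subset K$ be compact and put
$$
\cE=\big\{0<N_i(l)\le e^{-\delta\sqrt n},\ \tau>l,\ Rx+S_\sJ(l)\in\sqrt nK_0\big\}.
$$
By Donsker's theorem, on $\cE$ and for large $n$,
$$
\tP\big(\tau>m,\ S_i(m)\le\delta\sqrt n/2\mid\cF_l\big)\ge c>0.
$$
In such an environment, the conditional mean of $Z_i(m)$ is $N_i(l)e^{S_i(m)}\le1/2$. Therefore
$$
\tfrac c2\,\tP(\cE)\le\tP(Z_i(l)>0,\ Z_i(m)=0,\ \tau>m).
$$
Under $\wP_{Rx}$, the probability that the extinction time of $Z_i$ is finite and exceeds $l$ tends to zero. By Lemma~\ref{lem:compare}(b), the right side is thus $o(\tP(\tau>m))$. Hence $\tP(\cE\mid\tau>m)\to0$. Since $M(3t)\in K$ a.s., we obtain (a) by enlarging $K_0$ and using \eqref{eq:dom}.

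By \eqref{eq:var} and Kolmogorov's inequality for martingales, (b) follows if
\begin{equation}\label{eq:ratio}
\frac{\Sigma_i(l,l')+e^{-S_i(l')}}{N_i(l)}\to0\quad\text{in $\nu_n$-measure on }\{\Delta_n>0,\ Z_i(l)>0\}.
\end{equation}

Let $i\in\sC\cup\sW$. For $\cW$-a.e.\ path with $\Delta\ge0$ we have $\omega_i>0$ on $(0,1)$, and also $\omega_i(1)>0$ if $i\in\sC$. By Proposition~\ref{prop:twoends},
$$
\lim_{\delta\to0}\limsup_{n\to\infty}\nu_n\Big(\Delta_n>0,\ \min_{l\le k\le l'}S_i(k)\le3\delta\sqrt n\Big)=0.
$$
In view of \eqref{eq:regular}, we may thus assume that the numerator in \eqref{eq:ratio} is at most $e^{-2\delta\sqrt n}$. Then (a) gives \eqref{eq:ratio}.

Let $i\in\sG$. The ratio in \eqref{eq:ratio} equals
$$
\frac{e^{S(l)}\Sigma(l,m)+e^{S(l)}\big(\Sigma(m,n)+e^{-S(n)}\big)}{Z(l)}.
$$
The second term in the numerator tends to zero in measure by \eqref{eq:regular}. The first is bounded in measure. Indeed, \eqref{eq:dom} gives
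$$
\nu_n\big(e^{S(l)}\Sigma(l,m)>b\big)\le C\,\frac{\tP(\tau>l)}{\tP(\tau>m)}\,\tP(\Sigma(0,\infty)>b),
$$
and $\Sigma(0,\infty)<\infty$ $\tP$-a.s. Finally, $\sum_k(1-Q_i(k)(\{1\}))=\infty$ $\wP_{Rx}$-a.s.\ by Proposition~\ref{prop:repulsion}(b). When this series diverges, a branching process in varying environment a.s.\ dies out or tends to infinity \cite{Ch71,Li74}. By Lemma~\ref{lem:compare}(b) and \eqref{eq:dom}, $\nu_n(0<Z(l)\le b)\to0$ for every $b$. This proves \eqref{eq:ratio}.
\end{proof}

From now on $u_i=1$ whenever $\lambda_i=0$. For each population put
$$
U(k)=e^{S^*(k)}h_{n-k,n}(u),\qquad F_k(s)=1-\E^\Pi\Big[\big((1-se^{-S(k)})^+\big)^{Z(k)}\Big],\quad s\ge0.
$$
Here $U(k)$ is a function of $\Q^*(1),\dots,\Q^*(k)$ which does not depend on $n$. The function $F_k$ is determined by $\Q(1),\dots,\Q(k)$ and has Lipschitz constant at most $z$. By \eqref{eq:shape}, for $k\le l\le n$,
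\begin{equation}\label{eq:U}
0\le\frac1{U(l)}-\frac1{U(k)}\le e^{S(n)}\Sigma(n-l,n-k)=\sum_{j=k+1}^l\eta^*(j)e^{-S^*(j)}.
\end{equation}
Thus $U(k)$ decreases from $U(0)=u\le1$, and the right side of \eqref{eq:U} also bounds $U(k)-U(l)$. Define
$$
\Psi_k(y)=\prod_{i\in\sG\cup\sC}q_i(k)\ \prod_{i\in\sI\cup\sD}z_iU_i(k)\ \prod_{i\in\sW}e^{-\lambda_iy_i}F_{i,k}\big(e^{y_i}U_i(k)\big).
$$

\begin{lemma}\label{lem:factor}
We have
$$
\lim_{k\to\infty}\limsup_{n\to\infty}\nu_n\big[|\Phi_n(u)-\Psi_k(S_\sW(n))|;\Delta_n>0\big]=0.
$$
\end{lemma}
\begin{proof}
Write $Y\approx Y'$ if $\lim_k\limsup_n\nu_n(|Y-Y'|>\eps,\Delta_n>0)=0$ for all $\eps>0$. Under $\nu_n$ the vector $S_\sW(n)$ is bounded, and so are all factors of $\Phi_n$ and $\Psi_k$. It therefore suffices to compare the factors one at a time. By \eqref{eq:gap}, we may do so on $\{\Delta_n>\delta\}$ for fixed $\delta>0$.

Proposition~\ref{prop:repulsion}(c), Lemma~\ref{lem:compare}(b) and \eqref{eq:dom}, together with their starred versions, give
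\begin{equation}\label{eq:tails}
\Sigma_i(k,m)\approx0\ \text{ if }\lambda_i<1,\qquad e^{S_i(n)}\Sigma_i(n-m,n-k)\approx0\ \text{ if }\lambda_i>0.
\end{equation}

\emph{The case $\lambda_i=0$.} Here $\Phi_{n,i}=q(n)$. Let $l=\lfloor n/5\rfloor$. Lemma~\ref{lem:growth}(b) gives $q(n)\approx q(l)$. The sequence $q(k)$ converges $\wP_{Rx}$-a.s., so Lemma~\ref{lem:compare}(b) and \eqref{eq:dom} give $q(l)\approx q(k)$.

\emph{The case $\lambda_i=1$.} We may assume that $S(j)-S(n)\ge\delta\sqrt n$ for all $j\le n-m$. This follows from $\Delta_n>\delta$ if $i\in\sI$, and from \eqref{eq:regular} if $i\in\sD$. The bound on $\zeta$ in \eqref{eq:regular} then gives $e^{S(n)}(1+\Sigma(0,n-m))\approx0$. By \eqref{eq:U} and \eqref{eq:tails}, $U(n)\approx U(k)$. Consequently,
$$
\Phi_{n,i}=e^{-S(n)}\Big(1-\big(1-e^{S(n)}U(n)\big)^z\Big)\approx zU(n)\approx zU(k).
$$

\emph{The case $i\in\sW$.} Conditioning on $Z(k)$ gives
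$$
\Phi_{n,i}=e^{-\lambda_iS(n)}F_k\big(e^{S(n)}U(n-k)\big).
$$
From $\Delta_n>\delta$ and \eqref{eq:regular} we get $\Sigma(m,n-m)\approx0$. Since $S(n)$ is bounded, \eqref{eq:tails} now gives $e^{S(n)}\Sigma(k,n-k)\approx0$. So $U(n-k)\approx U(k)$ by \eqref{eq:U}. The Lipschitz bound for $F_k$ completes the proof.
\end{proof}

\subsection{Completion of the proof}
We let $k\to\infty$ under $\wP$ and use Proposition~\ref{prop:repulsion}(c) at both ends.
\begin{itemize}
\item If $\lambda_i=0$, then $q_i(k)$ decreases to a positive limit, by \eqref{eq:shape}.
\item If $\lambda_i>0$, then $U_i(k)$ decreases to a limit in $(0,u_i]$, by \eqref{eq:U}.
\item If $i\in\sW$, then $S_i(k)\to\infty$, so $F_{i,k}(s)\to1-\E^\Pi e^{-sN_i(\infty)}$ locally uniformly. By \eqref{eq:var}, the martingale $N_i$ is bounded in $L^2(\P^\Pi)$. Hence $\E^\Pi N_i(\infty)=z_i$, and the limit is positive for $s>0$.
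\end{itemize}
Thus $\Psi_k$ converges $\wP$-a.s.\ to a positive continuous function $\Psi_\infty$, and the convergence is bounded on the support of $g_R$.

Let $f$ be bounded and continuous, and let $n\alpha\to\beta$. We apply Proposition~\ref{prop:twoends} to $\Psi_k$ and $f\mathbf 1\{\Delta>0\}$, which Lemma~\ref{lem:Delta} permits. With \eqref{eq:negative} and Lemma~\ref{lem:factor} this gives $\nu_n[\Phi_n(u)f(s_n)]\to A_R(\beta,u)\,\E f(\Xi)$, where
$$
A_R(\beta,u)=c_R\,\cW(\Delta>0)\int_\beta g_R(y)\,\wE\Psi_\infty(y)\,dy.
$$
This quantity is positive and continuous in $\beta$. It is non-decreasing in $R$, because $\chi_{n,R}$ is. By \eqref{eq:trunc}, $A_{R'}-A_R\le\eps_R$ for $R'>R$. So $A_R$ converges, uniformly in $\beta\in\mathbb T$ and $u$, to a finite positive limit $A(\beta,u)$ which is continuous in $\beta$. Using \eqref{eq:trunc} once more, we obtain
\begin{equation}\label{eq:final}
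n^\theta\,\tE[\Phi_n(u)f(s_n)]\to A(\beta,u)\,\E f(\Xi)\qquad\text{if }n\to\infty,\ n\alpha\to\beta.
\end{equation}
Since $\mathbb T$ is compact, the theorem follows with $A_z(\beta)=A(\beta,\mathbf 1)$.\qed

\section{Proof of Theorem~\ref{thm:confined}}
We use the block argument for small deviations \cite{Mo74} and optimise over the confining region in the spirit of \cite{DV79}. Put $L=n^{1/3}$. We have to show that $L^{-1}\log\tE\Phi_n(\mathbf 1)\to-c_*$. The relations \eqref{eq:tilt}--\eqref{eq:lower} and Lemma~\ref{lem:direction} do not depend on the conditions of Theorem~\ref{thm:main}.

Clearly $c_*<\infty$. Since $K(\sW)=\emptyset$, there is a relation $\sum_{i\in\sW}c_iy_i=0$ on $H$ with all $c_i\ge0$ and some $c_j>0$. Then $|y_j|\le C|a|$ on $\cP(a)$, so $\Lambda(\cP(a))\ge c|a|^{-2}$. Also $a_i+\lambda_iy_i\ge(1-\lambda_i)a_i$ on $\cP(a)$. Hence $c_*>0$.

\subsection{Upper bound}
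For every non-empty open set $O$ one has, see \cite[Section 3.1]{Sz98},
$$
\lim_{T\to\infty}T^{-1}\log\sup_y\P(y+B(t)\in O\text{ for all }t\le T)=-\Lambda(O).
$$
Fix $\eps>0$ and write $a^\eps=a+\eps\mathbf 1$. By Donsker's theorem,
\begin{align*}
&\limsup_{n\to\infty}\ \sup_y\tP\big(y+S_\sJ(k)/L\in\cP(a)\text{ for all }k\le TL^2\big)\\
&\hspace{2cm}\le\sup_y\P\big(y+B(t)\in\cP(a^\eps)\text{ for all }t\le T\big).
\end{align*}
We apply this to $\lfloor L/T\rfloor$ consecutive blocks and let $T\to\infty$. For fixed $a$ this gives
\begin{equation}\label{eq:small}
\tP\big(S_\sJ(k)\in L\cP(a)\text{ for all }k\le n\big)\le\exp\{-L(\Lambda(\cP(a^\eps))+o(1))\}.
\end{equation}

By \eqref{eq:upper} there is $C_1$ such that $\Phi_n(\mathbf 1)\le Ce^{-c_*L}$ whenever $\max_{i\in\sW}a_i(n)\ge C_1L$. The complementary event is covered by a fixed finite family of events
$$
\{a_i-\eps\le a_i(n)/L<a_i\text{ for all }i\in\sW\},\qquad a\in(\eps\N)^\sW.
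$$
On such an event the walk stays in $L\cP(a)$. We apply \eqref{eq:upper}, and the definition of $c_*$ with the pair $(a^\eps,S_\sJ(n)/L)$, to get
$$
\Phi_n(\mathbf 1)\le C\exp\Big\{-\sum_{i\in\sW}(a_i(n)+\lambda_iS_i(n))\Big\}\le C\exp\{-L(c_*-\Lambda(\cP(a^\eps))-2d\eps)\}.
$$
Together with \eqref{eq:small} this shows that $\limsup L^{-1}\log\tE\Phi_n(\mathbf 1)\le-c_*+2d\eps$.

\subsection{Lower bound}
Fix $a$, $y\in\cP(a)$ and $\eps>0$. Choose a bounded open set $O_0\subseteq\cP(a)$ with $\Lambda(O_0)\le\Lambda(\cP(a))+\eps$. Let $v$ be the vector of Lemma~\ref{lem:direction}. Translations along $v$ preserve $\cP(a)$. For large $t$, the points $0$ and $y'=y+2tv$ and the set $O_0+tv$ all lie in the open convex set
$$
\{x\in\cP(a):\ x_i>-\eps\text{ for }i\in\sC,\ \ x_i>y'_i-\eps\text{ for }i\in\sI\}.
$$
Let $O$ be the intersection of this set with an open ball containing all three. Then $\Lambda(O)\le\Lambda(\cP(a))+\eps$.

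Let $O_1$ be an open ball around $y'$, of radius at most $\eps$, whose closure lies in $O$. By the eigenfunction expansion of the heat kernel in $O$, for large $T$,
$$
\inf_{x\in\overline O_1\cup\{0\}}\P\big(x+B(s)\in O\text{ for all }s\le T,\ x+B(T)\in O_1\big)\ge2e^{-T(\Lambda(O)+\eps)}.
$$
Divide $\{1,\dots,n\}$ into $\lceil L/T\rceil$ blocks of length $(1+o(1))TL^2$. Call a block good if the following conditions hold.
\begin{itemize}
\item[(i)] $S_\sJ/L$ stays in $O$ during the block and ends in $O_1$.
\item[(ii)] $\zeta(j)\le\eps L$ throughout the block.
\item[(iii)] For $i\in\sG$, the partial sums of $X_i$ counted from the start of the block exceed $-\eps L$, and the full sum is positive. For $i\in\sD$, the same holds for $-X_i$, counted backwards from the end of the block.
\end{itemize}
The probability of (ii) tends to one because $\tE\zeta^2<\infty$. That of (iii) tends to one by the law of large numbers. By Donsker's theorem, for large $n$ each block is good with probability at least $e^{-T(\Lambda(O)+\eps)}$, given that the earlier ones are. So all blocks are good with probability at least $c\exp\{-L(\Lambda(\cP(a))+2\eps)\}$.

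On this event $a_i(n)\le\eps L$ if $\lambda_i=0$, and $b_i(n)\le C\eps L$ if $\lambda_i=1$. For $i\in\sW$ we have $a_i(n)\le a_iL$ and $S_i(n)\le(y_i+C\eps)L$. Here $C$ does not depend on $\eps$. Now \eqref{eq:lower} and (ii) give
$$
\liminf_{n\to\infty}L^{-1}\log\tE\Phi_n(\mathbf 1)\ge-\Lambda(\cP(a))-\sum_{i\in\sW}(a_i+\lambda_iy_i)-C\eps.
$$
Letting $\eps\to0$ in both bounds and optimising over $a$ and $y$ completes the proof.\qed

\section{Proof of Theorem~\ref{thm:limit}}
By \eqref{eq:tilt} and \eqref{eq:final}, if $n\alpha\to\beta$, then
$$
\E_z\Big[\prod_{i:\lambda_i>0}\big(1-(1-u_i)^{Z_i(n)}\big)\,\Big|\,E(n)\Big]\to\frac{A(\beta,u)}{A(\beta,\mathbf 1)}.
$$
Setting some of the $u_i$ equal to one and using inclusion--exclusion, we see that the joint generating function converges. If $\lambda_i>0$, then $\Psi_\infty\le C(R)u_i$ on the support of $g_R$, and hence $A(\beta,u)\le\eps_R+C(R)u_i$. So $A(\beta,u)\to0$ as $u_i\to0$, and no mass escapes to infinity. This proves (a).

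Relation \eqref{eq:final} with $u=\mathbf 1$ shows that $s_n$ conditioned on $E(n)$ converges in law to $\Xi$. The limit does not depend on $\beta$, so the whole sequence converges. It remains to compare the populations with the walk.

Let $\cE_n$ be an event determined by the environment and population $i$ up to time $n$. By \eqref{eq:trunc}, \eqref{eq:negative} and \eqref{eq:upper},
\begin{equation}\label{eq:transfer}
n^\theta\gamma^{-n}\P_z(\cE_n\cap E(n))\le\eps_R+o(1)+C\nu_n\big[e^{-\lambda_iS_i(n)};\cE_n,\,Z_i(n)>0,\,\Delta_n>0\big].
\end{equation}
So $\P_z(\cE_n\mid E(n))\to0$ provided that the last term tends to zero for every large $R$.

Suppose first that $\lambda_i<1$. Then $e^{-\lambda_iS_i(n)}$ is bounded under $\nu_n$. Doob's inequality gives $\P^\Pi(\max_kN_i(k)>e^{\delta\sqrt n})\le z_ie^{-\delta\sqrt n}$. Hence, with conditional probability tending to one,
$$
0\le\log Z_i(k)\le S_i(k)+\delta\sqrt n\qquad\text{for all }k\le n.
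$$
By Lemma~\ref{lem:growth}(b), with conditional probability tending to one we also have $N_i(k)\ge N_i(l)/2$ for $l\le k\le l'$.

For $i\in\sG$ this gives $Z_i(n)\ge e^{S_i(n)-S_i(l)}/2$. Claim (b) follows from \eqref{eq:regular} on letting $t\to0$.

For $i\in\sC\cup\sW$, Lemma~\ref{lem:growth}(a) gives $\log Z_i(k)\ge S_i(k)-2\delta\sqrt n$ for $l\le k\le l'$. Outside this interval, $|S_i(k)|\le\delta\sqrt n$ with probability close to one if $t$ is small, because $\Xi_i(0)=0$ and $\Xi_\sW(1)=0$. Therefore
$$
n^{-1/2}\max_{k\le n}|\log Z_i(k)-S_i(k)|\to0
$$
in conditional probability. For these coordinates $\min_{s\le t}\Xi_i(s)=0$, so this is the comparison needed in (c).

Finally, let $i\in\sI$ and omit the index. We use the bounds
$$
\P^\Pi(Z(n)>0\mid Z(k))\le N(k)e^{S(n)},\qquad q(k)\le ze^{-a(k)},
$$
together with \eqref{eq:var}. They give
\begin{align*}
&e^{-S(n)}\P^\Pi\big(|\log N(k)-a(k)|>\delta\sqrt n,\ Z(n)>0\big)\\
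&\qquad\le\E^\Pi\big[N(k);N(k)<e^{a(k)-\delta\sqrt n}\big]+\E^\Pi\big[N(k);N(k)>e^{a(k)+\delta\sqrt n}\big]\\
&\qquad\le e^{-\delta\sqrt n}\big(e^{a(k)}q(k)+e^{-a(k)}\E^\Pi N(k)^2\big)\le Ce^{-\delta\sqrt n}\Big(1+\sum_{j\le n}\eta(j)\Big).
\end{align*}
On $\{\max_{j\le n}\zeta(j)\le n^{2/5}\}$, the sum of these bounds over $k\le n$ tends to zero. By \eqref{eq:regular} and \eqref{eq:upper}, the complementary event contributes $o(1)$ to \eqref{eq:transfer}. Since
$$
\log N(k)-a(k)=\log Z(k)-\Big(S(k)-\min_{j\le k}S(j)\Big),
$$
the sequence $\log Z(k)$ is uniformly within $o(\sqrt n)$ of the walk reflected at its minimum, in conditional probability. Claim (c) now follows from the convergence of $s_n$ to $\Xi$.\qed

\end{document}
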